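\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{mathptmx}
\usepackage{paralist}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\newcommand{\AG}{\bar{A}(G)}
\newcommand{\PG}{\mathcal{P}(G)}
\newcommand{\QG}{\mathcal{Q}(G)}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\gdim}{gdim}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Koszulness and Krull Dimension of the Algebra of Basic Covers via Layers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The algebra of basic covers $\AG$ of a graph $G$ is the symbolic fiber cone of its cover ideal. Constantinescu and Varbaro proved that for bipartite $G$ it is a homogeneous algebra with straightening laws, hence Koszul, and that for every $G$ its Krull dimension is the graphical dimension of $G$. We deduce both theorems from one elementary observation: a cover is basic exactly when a neighborhood operator reverses the sequence of its level sets. Basic covers thereby become multichains in a poset, and the dimension is read off from an exact count.
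\end{abstract}

\section*{Introduction}

Let $G$ be a graph and let $J(G)=\bigcap_{\{i,j\}\in E(G)}(x_i,x_j)$ be its cover ideal. The symbolic Rees algebra of $J(G)$ was studied by Herzog, Hibi and Trung in \cite{HHT}. Its quotient by the variables is Herzog's algebra of basic covers $\AG$. The two principal results on this ring are due to Constantinescu and Varbaro \cite{CV}. The first says that if $G$ is bipartite, then $\AG$ is an algebra with straightening laws (ASL), and so it is Koszul. The second says that $\dim\AG$ equals the graphical dimension of $G$; it completes earlier work with Benedetti \cite{BCV}, and it is an ingredient of later results on the depth of symbolic powers, such as those of \cite{SF2}. The purpose of this note is to give short proofs of both results, in their full generality.\\

In the first section we fix the notation and prove the lemma on which everything rests. It characterizes the basic $k$-covers by the equations $D_i^*=D_{k+1-i}$ among their level sets.

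Section 2 treats the ASL structure. In \cite{CV} the linear independence of the standard monomials is proved by induction on the length of a linear relation, while generation in degree one and the description of the defining ideal are quoted from \cite{HHT} and from the general theory of ASLs. Here the lemma matches the standard monomials one-to-one with the monomial basis of $\AG$, and all three facts follow.

In Section 3 we turn to the dimension, for an arbitrary graph. The proof in \cite{CV} consists of two asymptotic estimates. For the lower bound, many partial covers are constructed and extended vertex by vertex. For the upper bound, a cover is reconstructed from its small values, and a counting argument produces a cover with many distinct values. We replace both estimates by a bijection: the basic $2h$-covers are the $h$-multichains in the poset of neighborhoods of independent sets. The graphical dimension is, almost by definition, the number of elements in a longest chain of this poset. No result of \cite{BCV,CV,HHT} is used in our proofs.\\

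Several ideas are borrowed. The straightening relations come from \cite{CV}, and so does the plan of finding the dimension by counting basic $2h$-covers. The choice of vertices in Lemma \ref{rank} is a variant of the one made in their upper bound. Cutting a function into its level sets is the classical device behind Hibi rings \cite{H} and the triangulation of order polytopes \cite{St}, and covers are split in a related way in \cite[Theorem 5.1]{HHT}. The pairing of the levels $i$ and $k+1-i$ is also visible in Seyed Fakhari's polarization of $J(G)^{(k)}$ \cite[Lemma 3.4]{SF1}. Our operator $*$ is, up to complements, a polarity in the sense of Birkhoff \cite{B}. We know of no earlier source for Lemma \ref{multichains} or for the resulting formula \eqref{count}.

\section{Terminology and a Preliminary Lemma}

\noindent{\large\textbf{Combinatorics}}\\
As in \cite{CV}, $G$ is a simple graph with vertex set $V=[n]$ and edge set $E\neq\emptyset$, and it has no isolated vertices. For $X\subseteq V$ we write $\one_X$ for the indicator function of $X$, and $N(X)$ for the set of vertices having a neighbor in $X$. The set $X$ is \emph{independent} if $X\cap N(X)=\emptyset$. A \emph{$k$-multichain} in a poset is a sequence $p_1\le\dots\le p_k$. The \emph{rank} of a finite poset is the largest $r$ for which it has a chain with $r+1$ elements.

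A \emph{$k$-cover} of $G$ is a function $\alpha:V\to\NN$ with $\alpha(v)+\alpha(w)\ge k$ for all $\{v,w\}\in E$. It is \emph{basic} if it is minimal among the $k$-covers for the pointwise order.

Fix $k\ge1$. The \emph{layers} of a function $\alpha:V\to\{0,\dots,k\}$ are the sets
\[
D_i=\{v\in V:\ \alpha(v)>k-i\},\qquad i=1,\dots,k .
\]
Passing to layers is a bijection between these functions and the multichains $D_1\subseteq\dots\subseteq D_k$ of subsets of $V$, with inverse $\alpha=\one_{D_1}+\dots+\one_{D_k}$. For $D\subseteq V$ put
\[
D^*=N(V\setminus D)=\{v\in V:\ v\text{ has a neighbor outside }D\}.
\]

\begin{lemma}\label{layers}
Basic $k$-covers take their values in $\{0,\dots,k\}$. A function $\alpha:V\to\{0,\dots,k\}$ is a basic $k$-cover if and only if its layers satisfy
\[
D_i^*=D_{k+1-i}\qquad\text{for } i=1,\dots,k .
\]
In particular, $\one_D$ is a basic $1$-cover if and only if $D^*=D$.
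\end{lemma}

\begin{proof}
A function $\alpha:V\to\NN$ is a basic $k$-cover exactly when, at each vertex, it takes the least value in $\NN$ allowed by the edges at that vertex. This value is at most $k$. For $\alpha$ with values in $\{0,\dots,k\}$, its expression at $v$ is
\[
\alpha'(v)=k-\min\{\alpha(w):\ \{v,w\}\in E\},
\]
so the condition is $\alpha'=\alpha$. Now $\alpha'(v)\ge i$ if and only if $v$ has a neighbor $w$ with $\alpha(w)\le k-i$, that is, if and only if $v\in D_i^*$. Thus $D_i^*$ is the $(k+1-i)$th layer of $\alpha'$, and two functions are equal precisely when they have the same layers.
\end{proof}

\noindent{\large\textbf{Commutative Algebra}}\\
Let $K$ be any field, $S=K[x_1,\dots,x_n]$ and $\mm=(x_1,\dots,x_n)$. Write $x^\alpha=\prod_v x_v^{\alpha(v)}$. The symbolic power $J(G)^{(k)}=\bigcap_{\{i,j\}\in E}(x_i,x_j)^k$ is spanned by the monomials $x^\alpha$ with $\alpha$ a $k$-cover. We set
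\[
A(G)=\bigoplus_{k\ge0}J(G)^{(k)}t^k\subseteq S[t],\qquad \AG=A(G)/\mm A(G),
\]
graded by the exponent of $t$. If $\alpha$ is a non-basic $k$-cover, the class of $x^\alpha t^k$ in $\AG$ is zero. The classes of the $x^\alpha t^k$ with $\alpha$ a basic $k$-cover form a basis of $\AG_k$, which we call the \emph{monomial basis}.

Besides the division algorithm we need three textbook facts. A standard graded $K$-algebra with Hilbert polynomial of degree $r$ has dimension $r+1$, and a finite extension of Noetherian rings preserves the dimension \cite[Theorem 4.1.3 and Appendix]{BH}. A standard graded $K$-algebra whose defining ideal has a Gr\"obner basis of quadrics is Koszul (see \cite{CDR}).

\section{ASL Structure and Koszulness of $\AG$}

Let $P$ be a finite poset and $K[P]$ the polynomial ring on its elements. A monomial of $K[P]$ is \emph{standard} if it is the product of a multichain.

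\begin{definition}
A graded quotient $K[P]/I$ is a \emph{homogeneous ASL} on $P$ if:
\begin{compactitem}
\item[(ASL1)] the standard monomials are linearly independent modulo $I$;
\item[(ASL2)] for incomparable $p,q\in P$, the product $pq$ is congruent modulo $I$ to a linear combination, possibly empty, of monomials $yz$ with $y\le z$, $y<p$ and $y<q$.
\end{compactitem}
\end{definition}

In this section $G$ is bipartite, with parts $A$ and $B$. We order the set $\{0,1\}^V$ by
\[
\alpha\le\beta\iff \alpha(a)\le\beta(a)\text{ for all }a\in A\ \text{ and }\ \alpha(b)\ge\beta(b)\text{ for all }b\in B .
\]
This is a lattice. The meet $\alpha\sqcap\beta$ is the pointwise minimum on $A$ and the pointwise maximum on $B$, and the join $\alpha\sqcup\beta$ is the other way around. Let $\PG$ be the subposet of basic $1$-covers. On $\PG$ the inequalities on $B$ follow from those on $A$, because $\alpha(b)=1-\min\{\alpha(a):\{a,b\}\in E\}$; so this is the poset used in \cite{CV}. Consider the graded homomorphism
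\[
\Phi:K[\PG]\longrightarrow\AG,\qquad \alpha\longmapsto x^\alpha t .
\]

\begin{thm}[Constantinescu and Varbaro]\label{ASL}
If $G$ is bipartite, then $\Phi$ is surjective and makes $\AG$ a homogeneous ASL on $\PG$. The kernel of $\Phi$ is generated by the straightening relations
\[
f_{\alpha\beta}=\begin{cases}
\alpha\beta-(\alpha\sqcap\beta)(\alpha\sqcup\beta)&\text{if $\alpha\sqcap\beta$ and $\alpha\sqcup\beta$ both lie in $\PG$},\\
\alpha\beta&\text{otherwise},
\end{cases}
\]
where $\alpha,\beta\in\PG$ are incomparable. These relations form a Gr\"obner basis.
\end{thm}

The proof needs only the following bipartite form of Lemma \ref{layers}.

\begin{lemma}\label{bipartite}
Each $\gamma:V\to\{0,\dots,k\}$ is the sum of a unique multichain $\alpha_1\le\dots\le\alpha_k$ in $\{0,1\}^V$. Moreover, $\gamma$ is a basic $k$-cover if and only if every $\alpha_i$ is a basic $1$-cover.
\end{lemma}

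\begin{proof}
The sequence $\alpha_1(v),\dots,\alpha_k(v)$ must contain $\gamma(v)$ ones, placed at the end if $v\in A$ and at the beginning if $v\in B$. This gives existence and uniqueness. In terms of the layers $D_i$ of $\gamma$, it says that $\alpha_i=\one_{C_i}$, where
\[
C_i=(D_i\cap A)\cup(D_{k+1-i}\cap B).
\]
Since all edges join $A$ to $B$,
\[
C_i^*=(D_{k+1-i}^*\cap A)\cup(D_i^*\cap B).
\]
Hence $C_i^*=C_i$ for all $i$ if and only if $D_i^*=D_{k+1-i}$ for all $i$. Apply Lemma \ref{layers} to both sides.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ASL}]
By Lemma \ref{bipartite}, $\Phi$ maps the standard monomials of degree $k$ bijectively onto the monomial basis of $\AG_k$. So $\Phi$ is surjective and (ASL1) holds.

Let $\alpha,\beta\in\PG$ be incomparable. The multichain with sum $\alpha+\beta$ is $\alpha\sqcap\beta\le\alpha\sqcup\beta$. If both of its terms lie in $\PG$, the two monomials of $f_{\alpha\beta}$ have the same image. If not, $\alpha+\beta$ is non-basic by Lemma \ref{bipartite}, and $\Phi(\alpha\beta)=0$. In either case $f_{\alpha\beta}\in\ker\Phi$. As $\alpha\sqcap\beta$ is strictly below $\alpha$ and $\beta$, this proves (ASL2).

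For the same reason, $\alpha\beta$ is the leading term of $f_{\alpha\beta}$ in the degree reverse lexicographic order given by a linear extension of $\PG$. The remainder of an element of $\ker\Phi$ on division by the $f_{\alpha\beta}$ is therefore a combination of standard monomials lying in $\ker\Phi$, and it vanishes by (ASL1). So the $f_{\alpha\beta}$ are a Gr\"obner basis of $\ker\Phi$.
\end{proof}

Since this Gr\"obner basis consists of quadrics, we obtain the Koszul property.

\begin{corollary}
The algebra $\AG$ is Koszul for every bipartite graph $G$.
\end{corollary}

\section{Krull Dimension of $\AG$}

From now on $G$ need not be bipartite. We first recall the invariant introduced in \cite{BCV,CV}.

\begin{definition}
An \emph{ordered matching} of size $r$ is a sequence of pairwise disjoint edges $\{a_1,b_1\},\dots,\{a_r,b_r\}$ such that:
\begin{compactitem}
\item[-] the set $\{a_1,\dots,a_r\}$ is independent;
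\item[-] if $\{a_i,b_j\}\in E$, then $i\le j$.
\end{compactitem}
The \emph{graphical dimension} $\gdim(G)$ is one more than the largest size of an ordered matching.
\end{definition}

The set $\{a_1,\dots,a_r\}$ is called a free parameter set in the 2010 preprint of \cite{CV}, and $\gdim(G)-1$ is now known as the ordered matching number of $G$.

\begin{thm}[Constantinescu and Varbaro]\label{dim}
For every graph $G$ we have $\dim\AG=\gdim(G)$.
\end{thm}

We will compare both sides with the poset
\[
\QG=\{N(I):\ I\subseteq V\text{ independent}\},
\]
ordered by inclusion. Its least element is $N(\emptyset)=\emptyset$.

\begin{lemma}\label{multichains}
For $h\ge1$, taking the first $h$ layers is a bijection from the basic $2h$-covers of $G$ to the $h$-multichains of $\QG$.
\end{lemma}

\begin{proof}
Let $\alpha$ be a basic $2h$-cover and let $i\le h$. By Lemma \ref{layers},
\[
D_i=D_{2h+1-i}^*=N(\{v:\ \alpha(v)<i\}),
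\]
and $\{v:\alpha(v)<i\}$ is independent because $\alpha$ is a $2h$-cover. So $D_i\in\QG$. The map is injective because $D_{2h+1-i}=D_i^*$.

For surjectivity, let $D=N(I)$ with $I$ independent. Then $I\subseteq V\setminus D$ and $I\subseteq V\setminus D^*$, and applying $N$ gives $D\subseteq D^*$ and $D\subseteq D^{**}$. In fact $D=D^{**}$: a vertex of $D^{**}$ has a neighbor $w\notin D^*$, and all the neighbors of such a $w$ lie in $D$. Since $*$ reverses inclusions, an $h$-multichain of $\QG$ thus extends to
\[
D_1\subseteq\dots\subseteq D_h\subseteq D_h^*\subseteq\dots\subseteq D_1^*,
\]
and by Lemma \ref{layers} these are the layers of a basic $2h$-cover.
\end{proof}

\begin{lemma}\label{rank}
We have $\rank\QG=\gdim(G)-1$.
\end{lemma}

\begin{proof}
Given an ordered matching of size $r$, the set $N(\{a_i,\dots,a_r\})$ contains $b_j$ exactly when $j\ge i$. For $i=1,\dots,r+1$ these sets form a chain with $r+1$ elements in $\QG$.

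Conversely, let $N(I_1)\supsetneq\dots\supsetneq N(I_{r+1})$ with each $I_i$ independent. For $i\le r$ choose $b_i\in N(I_i)\setminus N(I_{i+1})$ and a neighbor $a_i\in I_i$ of $b_i$. If $\{a_i,b_j\}\in E$, then $b_j\in N(I_i)$, so $i\le j$. If $\{a_i,a_j\}\in E$ with $i\le j$, then $a_i\in N(I_j)\subseteq N(I_i)$, which is impossible as $I_i$ is independent. These two properties force the edges $\{a_i,b_i\}$ to be pairwise disjoint, so they form an ordered matching of size $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dim}]
Let $r=\rank\QG$, and let $c_j$ be the number of chains of $\QG$ with $j+1$ elements. An $h$-multichain is a chain together with positive multiplicities adding up to $h$. So Lemma \ref{multichains} gives, for all $h\ge1$,
\begin{equation}\label{count}
\dim_K\AG_{2h}=\sum_{j=0}^{r}c_j\binom{h-1}{j},
\end{equation}
a polynomial in $h$ of degree $r$.

By Lemma \ref{layers}, a basic $k$-cover is the sum of the basic $2$-covers $\one_{D_i}+\one_{D_{k+1-i}}$ with $i\le k/2$ and, if $k$ is odd, of the basic $1$-cover $\one_{D_{(k+1)/2}}$. Hence the Veronese subring $\bigoplus_h\AG_{2h}$ is standard graded, and $\AG$ is generated as a module over it by $1$ and $\AG_1$. By \eqref{count} both rings have dimension $r+1$, which is $\gdim(G)$ by Lemma \ref{rank}.
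\end{proof}

Formula \eqref{count} says more than the theorem: it gives the exact number of minimal generators of every even symbolic power of $J(G)$.

\begin{example}
Let $G$ be the pentagon on $\mathbb{Z}/5\mathbb{Z}$. The poset $\QG$ consists of $\emptyset$, the five sets $\{i-1,i+1\}$ and the five sets $\{i-2,i,i+2\}$, and each of the triples contains two of the pairs. So $(c_0,c_1,c_2)=(11,20,10)$. Therefore $J(G)^{(2h)}$ has $5h^2+5h+1$ minimal generators, and $\dim\AG=3$.
\end{example}

\end{document}
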